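\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\B{\mathbb B}
\def\Hy{\mathbb H}
\def\al{\alpha}
\def\om{\omega}
\def\si{\sigma}
\def\de{\delta}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\na{\nabla}
\def\Vol{\mathrm{Vol}}
\def\cJ{\mathcal J}
\def\cN{\mathcal N}
\def\cK{\mathcal K}

\title{Best constants and extremal functions for the improved Moser--Trudinger inequality in the hyperbolic space $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: 26D10, 46E35}
\footnote{\emph{Key words and phrases}: Moser--Trudinger inequality, hyperbolic space, best constant, extremal function, rearrangement}

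\begin{abstract}
For $0\le\lam<(\frac{n-1}n)^n$, Nguyen proved that
\[
MT(n,\lam)=\sup_{\|\na_g u\|_{n,g}^n-\lam\|u\|_{n,g}^n\le1}\int_{\Hy^n}\Phi_n(\al_n|u|^{\frac n{n-1}})\,d\Vol_g
\]
is finite, where $\al_n$ is Moser's exponent and $\Phi_n(t)=\sum_{j\ge n-1}t^j/j!$. We compute this supremum. If $n=2$ or $n\ge12$, then
\[
MT(n,\lam)=\frac{\al_n^{n-1}}{(n-1)!}\Big(\Big(\frac{n-1}n\Big)^n-\lam\Big)^{-1}
\]
on the whole range of $\lam$, and there is no extremal function. In particular, the best constant in the Moser--Trudinger inequality on $\Hy^2$ is $16\pi$. In every dimension, the formula holds exactly when $\lam$ is at least a threshold $\lam_n^*<(\frac{n-1}n)^n$. For $n=3$ and $n=4$ the threshold is positive, and extremal functions exist if and only if $\lam\le\lam_n^*$. Whether $\lam_n^*=0$ for $5\le n\le11$ is left open.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded domain, let $\om_{n-1}$ be the area of the unit sphere of $\R^n$, and put $\al_n=n\om_{n-1}^{1/(n-1)}$. The inequality of Trudinger \cite{T}, in the sharp form due to Moser \cite{M}, reads
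\begin{equation}\label{eq:classical}
\sup_{u\in W_0^{1,n}(\Omega),\,\|\na u\|_n\le1}\frac1{|\Omega|}\int_\Omega e^{\al_n|u|^{\frac n{n-1}}}dx<\infty .
\end{equation}
The exponent $\al_n$ is optimal. The supremum is attained, by the work of Carleson and Chang \cite{CC} on balls and of Flucher \cite{F} and Lin \cite{Lin} on general domains. No closed formula for it is known. For the disc, Li and Sun \cite{LS} recently obtained the value $4.402732\ldots$ by a computer-assisted proof.

Ruf \cite{Ruf} and Li and Ruf \cite{LR} extended \eqref{eq:classical} to $\R^n$, with the full Sobolev norm in the constraint and with $\Phi_n(t)=\sum_{j\ge n-1}t^j/j!$ in place of the exponential. In infinite volume a maximizing sequence may vanish as well as concentrate, and Ishiwata \cite{I} showed that vanishing can prevent the existence of extremal functions.

We work on the hyperbolic space $(\Hy^n,g)$. Write $\|\cdot\|_{n,g}$ for the norm of $L^n(\Hy^n)$, and set
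\[
\Lam_n=\Big(\frac{n-1}n\Big)^n,\qquad Q_\lam(u)=\|\na_gu\|_{n,g}^n-\lam\|u\|_{n,g}^n,\qquad
\cJ(u)=\int_{\Hy^n}\Phi_n(\al_n|u|^{\frac n{n-1}})\,d\Vol_g .
\]
The sharp Poincar\'e inequality says that $Q_{\Lam_n}(u)>0$ for $u\not\equiv0$. For $0\le\lam<\Lam_n$ let
\[
MT(n,\lam)=\sup_{u\in W^{1,n}(\Hy^n),\,Q_\lam(u)\le1}\cJ(u),\qquad
V(n,\lam)=\frac{\al_n^{n-1}}{(n-1)!\,(\Lam_n-\lam)} .
\]
The finiteness of $MT(2,0)$ is due to Mancini and Sandeep \cite{MS} and to Adimurthi and Tintarev \cite{AT}; for $MT(n,0)$ see \cite{MST,LT}. Nguyen \cite[Theorem 1.1 and Proposition 3.2]{N} proved that
\begin{equation}\label{eq:Nguyen}
V(n,\lam)\le MT(n,\lam)<\infty,\qquad n\ge2,\quad0\le\lam<\Lam_n .
\end{equation}
The lower bound comes from a vanishing sequence, which was used for $\lam=0$ in \cite{MST}. At the endpoint $\lam=\Lam_n$ one more term of the series must be removed: there is $C_n<\infty$ such that
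\begin{equation}\label{eq:endpoint}
\cN(u):=\int_{\Hy^n}\Phi_{n+1}(\al_n|u|^{\frac n{n-1}})\,d\Vol_g\le C_n\qquad\text{if }u\in W^{1,n}(\Hy^n),\ Q_{\Lam_n}(u)\le1 .
\end{equation}
For $n=2$ this follows from the inequality of Wang and Ye \cite{WY}, see \cite{MST,LY}. For $n\ge3$ it was conjectured in \cite{MST} and proved by Nguyen \cite{N2} and by Liang, Lu, Wang and Yang \cite{LLWY}. Do, Ganguly, Lam and Lu \cite{DGLL} have since weakened the constraint by a further potential, and the critical points in $\Hy^2$ are studied in \cite{CHLPW}. As far as we know, the value of $MT(n,\lam)$ has not been found for any $n$ and $\lam$.

Our first result shows that the lower bound in \eqref{eq:Nguyen} is the exact value, for all $\lam$, in the plane and in all high dimensions.

\begin{theorem}\label{Main}
Let $n=2$ or $n\ge12$, and let $0\le\lam<\Lam_n$. Every $u\in W^{1,n}(\Hy^n)$ with $Q_\lam(u)\le1$ satisfies
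\begin{equation}\label{eq:main}
\int_{\Hy^n}\Phi_n(\al_n|u|^{\frac n{n-1}})\,d\Vol_g<\frac{\al_n^{n-1}}{(n-1)!}\Big(\Big(\frac{n-1}n\Big)^n-\lam\Big)^{-1}.
\end{equation}
Hence $MT(n,\lam)=V(n,\lam)$, and the supremum is not attained.
\end{theorem}

In the plane, \eqref{eq:main} is the sharp inequality
\[
\int_{\Hy^2}\big(e^{4\pi u^2}-1\big)\,d\Vol_g<\frac{16\pi}{1-4\lam}.
\]
It is natural to guess that Theorem \ref{Main} holds for every $n$. This is false. Our second result describes what happens in an arbitrary dimension.

\begin{theorem}\label{Threshold}
For every $n\ge2$ there is $\lam_n^*\in[0,\Lam_n)$ with the following properties.
\begin{itemize}
\item[(i)] $MT(n,\lam)=V(n,\lam)$ for $\lam_n^*\le\lam<\Lam_n$, and $MT(n,\lam)>V(n,\lam)$ for $0\le\lam<\lam_n^*$.
\item[(ii)] $MT(n,\lam)$ is not attained for $\lam>\lam_n^*$. If $\lam_n^*>0$, it is attained for all $0\le\lam\le\lam_n^*$.
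\item[(iii)] $\lam_3^*>0$ and $\lam_4^*>0$.
\end{itemize}
\end{theorem}

Thus the usual Moser--Trudinger inequality ($\lam=0$) has extremal functions in $\Hy^3$ and $\Hy^4$, and has none in $\Hy^2$ or in $\Hy^n$, $n\ge12$. We expect Theorem \ref{Main} to hold also for $5\le n\le11$, but we have not proved it. In these seven dimensions we obtain the exact value only on an interval $[\lam_n^*,\Lam_n)$ whose left endpoint is not determined.

We now describe the proofs. Let $u^*$ be the non-increasing rearrangement of $u$. For $\theta\ge1$, let $u_\theta$ be the radial non-increasing function on $\Hy^n$ whose rearrangement is $s\mapsto u^*(\theta s)$. This operation replaces the dilations used for the Euclidean problem, for instance in \cite{I}.

\begin{theorem}\label{Dilation}
Let $n\ge2$, $0\le\lam_1<\lam_2<\Lam_n$ and $\theta=\frac{\Lam_n-\lam_1}{\Lam_n-\lam_2}$. For every $u\in W^{1,n}(\Hy^n)\setminus\{0\}$,
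\[
Q_{\lam_1}(u_\theta)<Q_{\lam_2}(u),\qquad\frac{\cJ(u_\theta)}{V(n,\lam_1)}=\frac{\cJ(u)}{V(n,\lam_2)} .
\]
In particular, $MT(n,\lam)/V(n,\lam)$ is non-increasing in $\lam$.
\end{theorem}

Theorem \ref{Dilation} rests on a monotone version of Nguyen's comparison \cite[Lemma 3.1]{N} between the hyperbolic and Euclidean rearrangements. It reduces Theorem \ref{Main} to $\lam=0$. We then split the integral along a geodesic sphere. Outside the sphere we use Hardy inequalities with a boundary term. Inside it we use Lemma \ref{Tail}, an estimate in the spirit of Carleson and Chang which remains accurate for functions that do not concentrate. The numerical tables below contain only values of elementary functions at the listed points, rounded in the safe direction.

Section 2 collects the facts on rearrangement and reduces the problem to the half-line. Section 3 contains the proofs of Theorems \ref{Dilation}, \ref{Main} and \ref{Threshold}, in this order.

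\section{Preliminaries}
\subsection{The hyperbolic space and rearrangements}
We realize $\Hy^n$ as the unit ball $\B^n$ with the metric $g=4(1-|z|^2)^{-2}|dz|^2$. The integral $\|\na_gu\|_{n,g}^n$ is conformally invariant, so $W^{1,n}(\Hy^n)=W_0^{1,n}(\B^n)$. A geodesic ball of radius $r$ has volume and perimeter
\[
s=\om_{n-1}\int_0^r(\sinh t)^{n-1}dt,\qquad I(s)=\om_{n-1}(\sinh r)^{n-1}.
\]
Put $u^*(s)=\sup\{a>0:\Vol_g\{|u|>a\}>s\}$. The symmetric rearrangement $u^\sharp$ of $u$ equals $u^*(s)$ on the boundary of the centered ball of volume $s$. It is equimeasurable with $|u|$, and the P\'olya--Szeg\H o principle gives (see \cite[Sections 2 and 3.1]{N})
\begin{equation}\label{eq:PS}
\|\na_gu\|_{n,g}^n\ge\|\na_gu^\sharp\|_{n,g}^n=\int_0^\infty|(u^*)'(s)|^nI(s)^n\,ds .
\end{equation}

\subsection{Reduction to the half-line}
For a radial non-increasing $u\ge0$ we use Moser's variables
\[
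|z|=e^{-t/n},\qquad w(t)=\al_n^{\frac{n-1}n}u(z),\qquad y=w^{\frac n{n-1}},\qquad m(t)=\Big(2\sinh\frac tn\Big)^{-n}.
\]
Then
\begin{equation}\label{eq:norms}
\|\na_gu\|_{n,g}^n=\int_0^\infty(w')^ndt,\qquad\|u\|_{n,g}^n=\int_0^\infty\frac{w^n\,dt}{(n\sinh(t/n))^n},\qquad\frac{\cJ(u)}{V(n,0)}=\frac{J(w)}{v_n},
\end{equation}
where
\[
J(w)=\int_0^\infty\Phi_n(y)\,m\,dt,\qquad v_n=\frac{b_n}{\Lam_n},\qquad b_n=\frac{n^n}{2^n(n-1)!}.
\]
Thus $v_2=4$, $v_3=\frac{729}{128}$ and $v_4=\frac{2048}{243}$. We have $\Lam_n<1/e$, $b_2=1$ and $b_{n+1}/b_n=\frac12(1+\frac1n)^{n+1}\ge\max\{e/2,e^{1/n}\}$. Hence
\begin{equation}\label{eq:vn}
v_n>e\,b_n\ge e^{1+\frac12+\dots+\frac1{n-1}} .
\end{equation}

Replacing $w'$ by its non-increasing rearrangement preserves $\int(w')^n$ and does not decrease $w$. So it does not increase $Q_\lam$ and does not decrease $\cJ$. It is therefore enough to consider the class $\cK$ of continuous, concave, non-decreasing $w\not\equiv0$ with $w(0)=0$ and $w'\in L^n(0,\infty)$. For $w\in\cK$ we write
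\[
x(t)=\frac{y(t)}t,\qquad\xi(t)=x(t)^{n-1}=\frac{w(t)^n}{t^{n-1}},\qquad\de(t)=\int_t^\infty(w')^n .
\]
By H\"older's inequality, $\xi+\de$ is non-increasing and at most $\int_0^\infty(w')^n$, and $x(t)\to0$ as $t\to0$ and as $t\to\infty$. Finally,
\begin{equation}\label{eq:R}
\Phi_n(y)\,m(t)=v_n\Lam_n\frac\xi t\,R(x,t),\qquad R(x,t)=E_n(xt)\Big(\frac{t/n}{\sinh(t/n)}\Big)^n,
\end{equation}
where
\[
E_n(y)=\sum_{j\ge0}\frac{y^j}{n(n+1)\cdots(n+j-1)}=(n-1)\int_0^1e^{yr}(1-r)^{n-2}dr
\]
is increasing and log-convex. The function $S(r)=\ln\frac{\sinh r}r$ satisfies $0\le S''\le\frac13$, and $r^2S''(r)=1-r^2/\sinh^2r$ is increasing.

\section{Proof of the main results}
\subsection{Proof of Theorem \ref{Dilation}}
Define $A$ by $I(s)^n=(n-1)^ns^n+s^{n-1}A(s)$. In this notation, \cite[Lemma 3.1]{N} says that $A(s)\ge A(0^+)$. We need more.

\begin{lemma}\label{Amonotone}
The function $A$ is non-decreasing.
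\end{lemma}
\begin{proof}
If $n=2$, then $A\equiv4\pi$. Let $n\ge3$, $c=\coth r$ and $q=I(s)/((n-1)s)$. Since $\sinh<\cosh$, we have $q>1$. Differentiation gives $dq/dr=(n-1)q(c-q)$ and
\begin{gather*}
A'(s)=(n-1)^nB,\qquad B=nq^{n-1}c-(n-1)q^n-1,\\
\frac{dB}{dr}=nq^{n-1}\big[(n-1)^2(q-c)^2+1-c^2\big].
\end{gather*}
As $r\to0$ we have $q\sim\frac n{(n-1)r}$ and $nc-(n-1)q\sim\frac{nr}{n+2}$, so $B\to+\infty$. At a zero of $B$ we have $nc=(n-1)q+q^{1-n}$, and the bracket equals
\[
1-\frac{2(n-1)}nq^{2-n}+\frac{n-2}nq^{2-2n}.
\]
This is positive by the arithmetic--geometric mean inequality. Hence $B$ has no first zero, and $B>0$.
\end{proof}

Let $v=u^*$. The one-dimensional Hardy inequality is strict, so
\[
H:=(n-1)^n\int_0^\infty|v'|^ns^nds-\Lam_n\int_0^\infty v^nds>0 .
\]
By \eqref{eq:PS}, a change of variable and Lemma \ref{Amonotone},
\begin{align*}
Q_{\lam_1}(u_\theta)&=\int_0^\infty|v'|^ns^{n-1}A(s/\theta)\,ds+\frac H\theta+\frac{\Lam_n-\lam_1}\theta\int_0^\infty v^nds\\
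&<\int_0^\infty|v'|^ns^{n-1}A(s)\,ds+H+(\Lam_n-\lam_2)\int_0^\infty v^nds\le Q_{\lam_2}(u).
\end{align*}
Also $\cJ(u_\theta)=\cJ(u)/\theta$ and $V(n,\lam_1)=V(n,\lam_2)/\theta$. This proves Theorem \ref{Dilation}.

\subsection{Proof of Theorem \ref{Main}}
By Theorem \ref{Dilation}, \eqref{eq:Nguyen} and \eqref{eq:norms}, it suffices to show that
\begin{equation}\label{eq:goal}
J(w)<v_n\qquad\text{for all }w\in\cK\text{ with }\int_0^\infty(w')^n\le1 .
\end{equation}
The main tool holds in every dimension. Let $\nu$ be the probability measure on $[0,\infty)$ with $\nu([0,l])=(1-e^{-l})^{n-1}$.

\begin{lemma}\label{Tail}
Let $w>0$ be non-decreasing and locally absolutely continuous on $[T,\infty)$, with $w'\in L^n$. Put $y=w^{\frac n{n-1}}$, and define $L\ge0$ by $\int_T^\infty e^{y(t)-t}dt=e^{y(T)-T+L}$. Then
\[
\int_T^\infty(w')^ndt\ge\int_0^L\Big[1-\Big(\frac{y(T)}{y(T)+L-l}\Big)^{n-1}\Big]d\nu(l).
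\]
\end{lemma}
\begin{proof}
By monotone convergence we may assume that $w$ is eventually constant. Let $\tau(t)=t+\ln\int_t^\infty e^{y(r)-r}dr$. Then $\tau\ge y$ and $\tau'=\zeta:=1-e^{y-\tau}$. The function
\[
\Psi(t)=\int_0^{\tau-y}\Big[1-\frac{w^n}{(\tau-l)^{n-1}}\Big]d\nu(l)
\]
vanishes for large $t$, and its integrand vanishes at the upper limit. Put $k=w/(\tau-l)$. Where $\zeta>0$, Young's inequality gives
\[
-\Psi'=\int_0^{\tau-y}\big[nk^{n-1}w'-(n-1)\zeta k^n\big]d\nu(l)\le\frac{(w')^n}{\zeta^{n-1}}\,\nu([0,\tau-y])=(w')^n .
\]
Where $\zeta=0$ we have $\Psi'=0$. Integration over $[T,\infty)$ completes the proof.
\end{proof}

\subsubsection*{The case $n=2$}
Here $\xi=x=w^2/t$ and $J(w)=\int_0^\infty xR(x,t)\,dt/t$.

\begin{lemma}\label{rho}
If $x^2\le\frac47$, then $R(x,t)\le\rho(x):=(1-\frac78x^2)^{-1}$ for all $t>0$.
\end{lemma}
\begin{proof}
Put $z_j=(xt)^j/\sqrt{(2j+1)!}$ and $c_j=\frac{\rho}{(j+1)x^{2j}}-1$. Expanding in powers of $t$,
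\[
\rho\,\frac{\sinh^2(t/2)}{(t/2)^2}-E_2(xt)=\sum_{j\ge0}\Big(c_jz_j^2-\sqrt{\tfrac{2j+3}{2j+2}}\,z_jz_{j+1}\Big).
\]
By completing squares, the sum is non-negative if all the numbers
\[
p_0=c_0,\qquad p_{j+1}=c_{j+1}-\frac{2j+3}{8(j+1)p_j}
\]
are positive. Write $a=\frac78x^2=\frac1{2+k}$ with $k\ge0$. Then $p_0=\frac a{1-a}>0$ and $p_1=\frac{1-4a+10a^2}{16a(1-a)}>0$. Since $a(1-a)\le\frac14$,
\begin{align*}
p_2&=\frac{49}{192a^2(1-a)}-1-\frac{5a(1-a)}{1-4a+10a^2}\ge1.02(2+k)-1-\frac{1.25(2+k)^2}{6+k^2}\\
&=\frac15+\frac{0.04+1.12k-0.41k^2+1.02k^3}{6+k^2}>\frac15 .
\end{align*}
For $j\ge3$ the function $a^j(1-a)$ increases on $(0,\frac12]$, so $c_j\ge\frac2{j+1}(\frac74)^j-1\ge1.67$. By induction, $p_j\ge1.67-\frac{35}{24}>\frac15$.
\end{proof}

Write $w=\sqrt t\,f$, so that $x=f^2$ and $(w')^2=t(f')^2+ff'+f^2/(4t)$. At points where $R=R(x(t),t)$ is at most a given number $K$, the inequality $a^2+b^2\ge2|ab|$ yields
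\begin{equation}\label{eq:square}
\frac{xR}t\le4K(w')^2-2Kx'-2K\sqrt{1-R/K}\,|x'| .
\end{equation}
For $0<s\le\frac12$ and $K=1/(1-s)$, the equation $\rho(x_0)=K$ gives $x_0=\sqrt{8s/7}$, and
\begin{equation}\label{eq:W}
W(s):=\int_0^{x_0}\sqrt{1-\rho/K}\,dx=s\sqrt{\frac87}\int_0^1\sqrt{\frac{1-r^2}{1-sr^2}}\,dr\ge0.8396\,s\Big(1+\frac s8+\frac{3s^2}{64}\Big).
\end{equation}
Since $t\ge y$, we also have
\begin{equation}\label{eq:Ry}
R(x(t),t)\le R(1,y)=\frac y{1-e^{-y}} .
\end{equation}
The function $R(x(t),t)$ tends to $1$ as $t\to0$ and to $0$ as $t\to\infty$. Let $K_0$ be its supremum. If $K_0=1$, then $J(w)\le\int w^2t^{-2}dt<4$ by Hardy's inequality. Otherwise $K_0$ is attained, and there are two cases.

\medskip\noindent\emph{Case 1: $1<K_0\le2$.}
Take $K=K_0$ and $s=1-1/K$, and let $T$ be a point where $K_0$ is attained. Lemma \ref{rho} gives $x(T)\ge x_0$. By \eqref{eq:Ry}, $y(T)\ge Y$, where $Y\in(0,1.6)$ solves $(1-e^{-Y})/Y=1-s$. Put $x_1=0.9s<x_0$. We claim that
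\begin{equation}\label{eq:right}
R(x(t),t)\le x(t)^2/x_1^2\qquad\text{if }t\ge T\text{ and }x(t)\le x_1 .
\end{equation}

As functions of $Y$, both $2s/Y=2\int_0^1(1-r)e^{-Yr}dr$ and $E_2(Y)$ are log-convex. So $(2s/Y)^2E_2(Y)$ is convex. It equals $1$ at $Y=0$ and is less than $0.97$ at $Y=1.6$. Hence $4s^2E_2(Y)\le Y^2$. Next, $\sinh r\ge0.9r^2$ for $r>0$: the convex function $\frac1r+\frac r6+\frac{r^3}{120}+\frac{r^5}{5040}$ has, at $r=1.92$, a value above $0.904$ and a slope in $(0,0.002)$. These two facts give
\[
R(x,Y/x)\le\frac{4E_2(Y)x^2}{0.81\,Y^2}\le\frac{x^2}{x_1^2}\le1\qquad(x\le x_1).
\]
For fixed $x\le1$, the function $\ln R(x,t)=\frac{xt}2+S(\frac{xt}2)-2S(\frac t2)$ is concave in $t$ and vanishes at $t=0$. So for $x\le x_1$ it is non-increasing on $t\ge Y/x$. Since $y(t)\ge Y$ for $t\ge T$, this proves \eqref{eq:right}.

The function $x(t)$ crosses $(0,x_0)$ on each side of $T$. Integrating \eqref{eq:square} over $(0,\infty)$, we get
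\[
J(w)\le4K-2K(2W(s)+\Delta),\qquad\Delta=\int_0^{x_1}\Big(\sqrt{1-\frac{x^2}{Kx_1^2}}-\sqrt{1-\frac\rho K}\Big)dx .
\]
The mean of the first root is $\int_0^1\sqrt{1-(1-s)r^2}\,dr$. It is concave in $s$, hence at least $0.785+0.247s$ on $[0,\frac12]$. For the second root we use $1-\rho/K\le s-\frac7{16}x^2$, Jensen's inequality and the tangent at $s=\frac12$. Its mean is at most $\sqrt{s-0.118s^2}\le0.365+0.643s$. With \eqref{eq:W},
\[
\frac{2W(s)+\Delta}{2s}\ge1.0286-0.0733s+0.0393s^2>1\qquad(0<s\le\tfrac12).
\]
Therefore $J(w)<4K(1-s)=4$.

\medskip\noindent\emph{Case 2: $K_0>2$.}
By Lemma \ref{rho} and \eqref{eq:Ry}, $R>2$ forces $x\ge\frac34$ and $y\ge\frac32$. Let $T$ be the first time at which both inequalities hold. From now on $x,y,\de$ denote the values at $T$. Then $\de\le1-x\le\frac14$, and
\begin{equation}\label{eq:boundary}
\text{either}\quad x=\tfrac34,\ T\ge2,\qquad\text{or}\quad y=\tfrac32,\ \tfrac34\le x\le1 .
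\end{equation}
On $(0,T)$ we have $R\le\bar\rho(x(t))$, where $\bar\rho=\rho$ on $[0,\frac34]$ and $\bar\rho=2$ on $(\frac34,1]$. So for $K\ge2$, \eqref{eq:square} gives
\[
\int_0^T\Phi_2\,m\,dt\le4K(1-\de-x)+2K\int_0^x\big(1-\sqrt{1-\bar\rho/K}\big).
\]
For $K=2$, \eqref{eq:W} gives $\int_0^{3/4}\sqrt{1-\rho/2}\ge W(\frac12)-0.0008\ge0.45$. For $K=3,4$ we use, on $[0,\frac34]$,
\[
2K\big(1-\sqrt{1-\rho/K}\big)\le\rho+\frac{\rho^2}{(\sqrt K+\sqrt{K-2})^2},\qquad\int_0^{3/4}\rho\le0.9305,\qquad\int_0^{3/4}\rho^2\le1.204 .
\]
Thus $\int_0^T\Phi_2\,m\,dt$ is bounded by each of
\[
A_2=3.2-8\de-4(x-\tfrac34),\qquad A_3=4.1-12\de-9.4(x-\tfrac34),\qquad A_4=5.034-16\de .
\]

On $(T,\infty)$ we use the variable $\tilde t=\ln(e^t-1)$. We have $m\,dt=e^{-\tilde t}d\tilde t$, and the Dirichlet integral does not increase because $d\tilde t/dt\ge1$. With $L$ as in Lemma \ref{Tail} for this variable,
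\[
\int_T^\infty\Phi_2\,m\,dt=\frac{e^{y+L}-1}{e^T-1},\qquad\de\ge\int_0^L\frac{L-l}{y+L-l}\,e^{-l}dl .
\]
We need upper bounds for $L$, so assume $L>0$. Put
\[
D=\int_0^L(L-l)e^{-l}dl=L-1+e^{-L},\qquad\gamma=\frac{1-2Le^{-L}-e^{-2L}}D,\qquad\beta=\frac\de{1-\de}\le\frac13 .
\]
Since $\int_0^L(L-l)^2e^{-l}dl=D(D+\gamma)$, the Cauchy--Schwarz inequality gives $\de\ge D/(y+D+\gamma)$, that is,
\begin{equation}\label{eq:D}
D\le\beta(y+\gamma).
\end{equation}
We have $\gamma\le0.4$, because the Taylor series gives
\[
\tfrac52e^LD\,(0.4-\gamma)=(L-1)e^L+1-5(\sinh L-L)\ge\frac{L^2(L-2)^2}8+\frac{L^5(5L-6)}{720}\ge0 .
\]
We also have $\gamma\le0.24+3e^{-L}$. For $L\le2.9$ this follows from $\gamma\le0.4$. For $L\ge2.9$ it follows from the positivity of $0.24L+(5L-3)e^{-L}-1.24$. This function is convex there, and at $L=4$ it has a value above $0.03$ and a slope in $(0,0.021)$.

Bounding the convex function $D(L)$ below by its tangent of slope $\zeta\in(0,1)$, we deduce from \eqref{eq:D} that
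\[
L\le L_\zeta:=1+\frac{1-\zeta}\zeta\ln(1-\zeta)+\frac\beta\zeta(y+0.4).
\]
The second bound on $\gamma$, together with $3\beta\le1$, gives $L\le L_1:=1+\beta(y+0.24)$. Hence
\[
J(w)\le F:=A_K+\frac{e^{y+L_\zeta}-1}{e^T-1},\qquad y=xT,\quad K\in\{2,3,4\},\quad0<\zeta\le1 .
\]
We choose $K$ and $\zeta$ according to the interval $[\de_1,\de_2]$ that contains $\de$. Each pair in the table bounds $F$ from above at $\de=\de_1$ and at $\de=\de_2$.
\[
\begin{array}{c|cc|c|c|c}
[\de_1,\de_2]&K&\zeta&x=\frac34,\ T=2&x=1-\de_1,\ y=\frac32&x=\frac34,\ T=5\\\hline
{[0,\,1/10]}&2&0.4&3.93,\ 3.75&3.54,\ 3.87&\\
{[1/10,\,1/6]}&2&0.6&3.72,\ 3.67&3.76,\ 3.94&\\
{[1/6,\,1/5]}&3&0.75&3.94,\ 3.81&3.65,\ 3.59&\\
{[1/5,\,1/4]}&3&0.85&3.93,\ 3.82&3.81,\ 3.78&3.60,\ 3.95\\
{[1/5,\,1/4]}&4&1&&&3.96,\ 3.992
\end{array}
\]
These points cover all of \eqref{eq:boundary}. Indeed, $F$ is convex in $\de$, so only $\de_1$ and $\de_2$ matter. On $y=\frac32$ it is convex in $x\in[\frac34,1-\de_1]$, because $x\mapsto(e^{3/(2x)}-1)^{-1}$ is convex. On $x=\frac34$ we have
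\[
F=A_K+\frac{Ce^{\vartheta T}-1}{e^T-1},\qquad C\ge1,\quad\vartheta=\frac34\Big(1+\frac\beta\zeta\Big),
\]
with $C$ independent of $T$. In all rows but the fourth, $\vartheta\le1$, so $F$ is non-increasing in $T$. The fourth row is needed only for $2\le T\le5$. There $F<4$ means $Ce^{(\vartheta-1)T}+(3-A_3)e^{-T}<4-A_3$, and the left side is convex in $T$. Thus $J(w)<4$, and \eqref{eq:goal} holds for $n=2$.

\subsubsection*{The case $n\ge12$}
Put $N=n-1$. The inequality \eqref{eq:goal} is the sum of the two estimates
\begin{align}
\frac1{v_n}\int_0^{2n}\Phi_n(y)\,m\,dt&\le1-\de(2n)-0.11\,\xi(2n),\label{eq:outer}\\
\frac1{v_n}\int_{2n}^\infty\Phi_n(y)\,m\,dt&<\de(2n)+0.11\,\xi(2n).\label{eq:inner}
\end{align}

\noindent\emph{Proof of \eqref{eq:outer}.}
Let $\si=t/n$, $h=\si/\sinh\si$ and $\chi_n(\si)=E_n(n\si)h^n$, so that $R(x,t)\le\chi_n(\si)$. Put $b=\si(\coth\si-1)$. From $yE_n'=(y-N)E_n+N$ we get
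\[
\si\chi_n'=(n-1)(h^n-b\chi_n)+(1-b)\chi_n .
\]
Comparing series, $E_{12}(12\si)\ge E_2(2\si)=1/b$. Thus $h^n-b\chi_{12}\le h^{12}-b\chi_{12}\le0$, and $\chi_{12}$ is a supersolution of this equation. So $(\chi_{12}-\chi_n)(1-e^{-2\si})^n/\si$ is non-decreasing. It vanishes at $0$, hence $\chi_n\le\chi_{12}$.

We now use the standard Riccati method for Hardy inequalities. Let $\psi(\si)=1.15\si-0.5\si^2$ on $[0,1]$. Extend $\psi$ continuously with slopes $0.15$, $0.05$ and $0$ on $[1,\frac54]$, $[\frac54,\frac32]$ and $[\frac32,2]$, so that $\psi(2)=0.7$. Put
\[
\phi(r)=r+(1-r)\ln(1-r),\qquad G=\si\psi'-\phi(\psi).
\]
The function $G$ is concave on each of these four intervals. We claim that
\begin{equation}\label{eq:G}
G\ge\max\big\{\chi_{12}-1,\ \tfrac{11}{12}(\chi_{12}-1)\big\}\qquad\text{on }[0,2].
\end{equation}
On $[0,\frac18]$ we have $\phi(\psi)\le0.525\psi^2$, and therefore
\[
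\chi_{12}-1\le\frac1{(1-\si)(1+2\si^2)}-1\le\si-\frac{\si^2}2\le1.15\si-1.7\si^2\le G .
\]
For the rest we use the values
\[
\begin{array}{c|cccccccc}
8\si&1&2&3&4&5&6&7&8\\\hline
\chi_{12}\le&1.107&1.168&1.183&1.153&1.089&1.005&0.912&0.823\\
G\ge&0.118&0.188&0.215&0.203&0.157&0.083&-0.016&-0.133
\end{array}
\]
and $\chi_{12}\le0.678,\ 0.591,\ 0.553,\ 0.549$ at $\si=\frac54,\frac32,\frac74,2$. Since $(\ln\chi_{12})''\ge-4$, on an interval of length $d$ the function $\chi_{12}$ is at most $e^{d^2/2}$ times its chord. This factor is below $1.008$ for $d=\frac18$ and below $1.032$ for $d=\frac14$. At the tabulated points \eqref{eq:G} holds with $1.008\chi_{12}$ in place of $\chi_{12}$, so by concavity \eqref{eq:G} holds on $[\frac18,1]$. On $[1,\frac54]$, $[\frac54,\frac32]$ and $[\frac32,2]$ we get $\chi_{12}\le0.85,\ 0.70,\ 0.61$ respectively, while the endpoint values give $G\ge-0.137,\ -0.264,\ -0.339$. This proves \eqref{eq:G}, and hence $G\ge\frac Nn(\chi_n-1)$.

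Let $\ell(t)=(N/n)^N(1-\psi(t/n))$. By Young's inequality,
\begin{align*}
(w')^n-(\ell\xi)'&\ge\frac\xi t\big(N\ell-N\ell^{n/N}-t\ell'\big)\\
&=\Lam_n\frac\xi t\Big(n(1-\psi)-N(1-\psi)^{n/N}+\frac nN\si\psi'\Big).
\end{align*}
Comparing second derivatives shows that $n(1-r)-N(1-r)^{n/N}\ge1-\frac nN\phi(r)$ on $[0,1)$. So the last bracket is at least $1+\frac nNG\ge\chi_n$. Now integrate over $(0,2n)$, and use \eqref{eq:R} and $\ell(2n)\ge0.3/e>0.11$. This gives \eqref{eq:outer}.

\medskip\noindent\emph{Proof of \eqref{eq:inner}.}
Multiplying $w$ by $c\ge1$ multiplies the right side by $c^n$ and the left side by at least $c^n$. So we may assume that $\xi+\de=1$ at $t=2n$. Then $\xi+\de\le1$ for $t\ge2n$. Put
\[
P(t)=\frac1N\int_t^\infty e^{y(r)-r}dr .
\]
For $t\ge2n$ we have $m(t)\le(1-e^{-4})^{-n}e^{-t}$. The sequence $N(1-e^{-4})^{-n}/(eb_n)$ is decreasing for $n\ge12$ and is below $0.093$ at $n=12$. By \eqref{eq:vn}, the left side of \eqref{eq:inner} is at most $0.093P(2n)$. The right side is $0.11+0.89\de(2n)$. So it suffices to prove
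\begin{equation}\label{eq:P}
P(2n)\le1.18+9.5\,\de(2n).
\end{equation}

Suppose that $t\ge2n$ and $P(t)\ge p$. Put $Z=\ln(Np)-l$ and $f(Z)=(1+Z/t)_+^{-N}\in(0,\infty]$. Lemma \ref{Tail} gives $1-\xi\ge\int(1-\xi f(Z))_+\,d\nu$, that is,
\begin{equation}\label{eq:min}
\int\min\{1/\xi(t),f(Z)\}\,d\nu\ge1 .
\end{equation}
Moreover,
\[
\nu\{Z>a\}=\Big(1-\frac{e^a}{Np}\Big)_+^N\ge\pi_p(a):=\Big(1-\frac{e^a}{11p}\Big)_+^{11},\qquad\int Z_-\,d\nu\le\frac1p .
\]

We first show that $\xi(t)\ge\frac12$ implies $P(t)<5$. Let $\vartheta=N/t<\frac12$. By Bernoulli's inequality,
\[
\min\{2,f(Z)\}-1\le2\vartheta Z_--\frac{\vartheta Z_+}{1+Z_+/2}.
\]
For $p=5$ the integral of the right side is at most $\vartheta\big(0.4-0.4\pi_5(\frac12)-0.26\pi_5(1)\big)$. This is negative, since $\pi_5(\frac12)>0.71$ and $\pi_5(1)>0.57$. So \eqref{eq:min} fails for $p=5$, as claimed.

As long as $\xi\le\frac12$ we have $1-x\ge(\ln2)/n$. The part of $P(2n)$ before $\xi$ first reaches $\frac12$ is therefore at most $\frac1N\int_{2n}^\infty2^{-t/n}dt<0.4$. Hence $P(2n)<5.4$ in all cases.

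Now let $t=2n$ and $\de=\de(2n)$. For $Z\ge0$ we have $f(Z)\le(1+Z/24)^{-11}$. We use this at $Z=\frac12,1,\frac32$ in \eqref{eq:min} and obtain
\[
\frac\de{1-\de}\big(1-\pi_p(0)\big)\ge\int_{\{Z>0\}}(1-f)\,d\nu\ge0.202\,\pi_p(\tfrac12)+0.158\,\pi_p(1)+0.124\,\pi_p(\tfrac32).
\]
For $p=1.18,\ 2,\ 3.5$ the right side exceeds $0.0583,\ 0.132,\ 0.227$, and $1-\pi_p(0)$ is below $0.587$, $0.401$, $0.252$, respectively. Thus
\[
P(2n)\ge1.18\Rightarrow\de\ge0.09,\qquad P(2n)\ge2\Rightarrow\de\ge0.245,\qquad P(2n)\ge3.5\Rightarrow\de\ge0.47 .
\]
For these three values of $\de$, the right side of \eqref{eq:P} exceeds $2$, $3.5$ and $5.4$. This proves \eqref{eq:P}, and with it Theorem \ref{Main}.

\subsection{Proof of Theorem \ref{Threshold}}
\emph{Proof of (i).}
Let $Q_\lam(u)\le1$, $u\not\equiv0$ and $q=Q_{\Lam_n}(u)\in(0,1]$. Then $(\Lam_n-\lam)\|u\|_{n,g}^n\le1-q$. Applying \eqref{eq:endpoint} to $q^{-1/n}u$, we find
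\begin{equation}\label{eq:split}
\cJ(u)=\frac{\al_n^{n-1}}{(n-1)!}\|u\|_{n,g}^n+\cN(u)\le(1-q)V(n,\lam)+\cN(u),\qquad\cN(u)\le C_nq^{\frac n{n-1}}.
\end{equation}
So $MT(n,\lam)=V(n,\lam)$ as soon as $V(n,\lam)\ge C_n$, which holds for $\lam$ close to $\Lam_n$. Let $\lam_n^*$ be the infimum of the $\lam\ge0$ for which this equality holds. By Theorem \ref{Dilation} and \eqref{eq:Nguyen}, it holds for all $\lam>\lam_n^*$. It also holds at $\lam_n^*$, because $MT(n,\cdot)$ is non-decreasing and $V(n,\cdot)$ is continuous.

\medskip\noindent\emph{Proof of (ii).}
Suppose that $u$ is extremal for some $\lam>\lam_n^*$. Theorem \ref{Dilation} gives a function $u_\theta$ with $Q_{\lam_n^*}(u_\theta)<1$ and $\cJ(u_\theta)=MT(n,\lam_n^*)$. A slightly larger multiple of $u_\theta$ gives a contradiction.

Now let $\lam_n^*>0$ and $0\le\lam\le\lam_n^*$. By \eqref{eq:split}, if $Q_\mu(u)\le1$ and $\cJ(u)>V(n,\mu)$ for some $\mu\ge0$, then $\cN(u)\ge c_0:=V(n,0)^nC_n^{1-n}$. Take $\mu=\lam$ if $\lam<\lam_n^*$, and let $\mu\uparrow\lam$ if $\lam=\lam_n^*$. In both cases we obtain a maximizing sequence $u_k$ for $MT(n,\lam)$, with profiles $w_k\in\cK$, such that $\cN(u_k)\ge c_0$.

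The sequence is bounded in $W^{1,n}(\Hy^n)$. Along a subsequence, $w_k\to w$ locally uniformly, and $w_k'\to w'$ almost everywhere by concavity. Let $u$ be the function with profile $w$, and put $a=Q_\lam(u)$ and $f_k=w_k-w$. The Brezis--Lieb lemma \cite{BL} gives
\begin{equation}\label{eq:BL}
Q_\lam(u_k-u)\le1-a+o(1),\qquad\|u_k\|_{n,g}^n\le\|u\|_{n,g}^n+\frac{1-a}{\Lam_n-\lam}+o(1).
\end{equation}
In the expression \eqref{eq:norms} for $\|u_k-u\|_{n,g}^n$ we use Hardy's inequality on $(0,1)$ and dominated convergence on $(1,\infty)$. This yields
\[
\Big(1-\frac\lam{\Lam_n}\Big)\int_0^1|f_k'|^n+\int_1^\infty|f_k'|^n\le1-a+o(1).
\]
We may assume that $\int_1^\infty|f_k'|^n\to\kappa\le1$.

Suppose that $\kappa=1$. Then $u=0$ and $\|u_k\|_{n,g}\to0$. Applying Theorem \ref{Dilation} with $\lam_1=0$ if $\lam>0$, we get radial non-increasing functions $\tilde u_k$ with
\[
\|\na_g\tilde u_k\|_{n,g}\le1,\qquad\|\tilde u_k\|_{n,g}\to0,\qquad\lim J(\tilde w_k)\ge v_n .
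\]
For a sequence in the unit ball of $W^{1,n}_0(\B^n)$ that tends weakly to $0$, the theorem of Carleson and Chang \cite{CC} states that
\[
\limsup_{k\to\infty}\frac1{|\B^n|}\int_{\B^n}\big(e^{\al_n|\tilde u_k|^{\frac n{n-1}}}-1\big)dz\le e^{1+\frac12+\dots+\frac1{n-1}} .
\]
Each bounded interval of $t$ contributes $O(\|\tilde u_k\|_{n,g}^n)$ to $J(\tilde w_k)$, and $m(t)e^t\to1$ as $t\to\infty$. So $\lim J(\tilde w_k)$ obeys the same bound. This contradicts \eqref{eq:vn}.

Hence $\kappa<1$. Since $w(t)^{\frac n{n-1}}=o(t)$ at infinity, H\"older's inequality gives $y_k(t)\le\min\{Ct,\kappa't+C\}$ for large $k$, with some $\kappa'<1$. By dominated convergence, $\cN(u)=\lim\cN(u_k)\ge c_0$. So $u\not\equiv0$ and $0<a\le1$. By \eqref{eq:BL} and \eqref{eq:Nguyen},
\[
MT(n,\lam)\le\cJ(u)+(1-a)V(n,\lam)\le\cJ(u)+(1-a)MT(n,\lam).
\]
If $a<1$, then $\cJ(u)<a\cJ(a^{-1/n}u)\le aMT(n,\lam)$, which is impossible. Thus $a=1$, and $u$ is an extremal function.

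\medskip\noindent\emph{Proof of (iii).}
We need $w\in\cK$ with $\int(w')^n\le1$ and $J(w)>v_n$. Let $w'=a_i$ on $(i-1,i)$ for $1\le i\le k$, where $a_1\ge\dots\ge a_k>0$, and let $w'=0$ on $(k,\infty)$. Put $\varphi=\Phi_n(y)m$. On $(i-1,i)$ the function $\ln E_n(y)$ is convex, and so is $\ln(w/t)$, because $w\ge tw'$. By \eqref{eq:R}, $(\ln\varphi)''\ge-\frac1{3n}$ there. Jensen's inequality and $m\ge e^{-t}$ give
\[
J(w)\ge e^{-\frac1{72n}}\sum_{i=1}^k\varphi_i+\Phi_n(y(k))e^{-k},\qquad\varphi_i=\varphi(i-\tfrac12).
\]

For $n=3$ take $k=15$ and
\[
\begin{array}{c|ccccccccccccccc}
100a_i&52&49&48&47&46&45&44&42&40&37&32&27&20&15&10\\\hline
100\varphi_i\ge&24&25&25&26&27&30&34&41&49&58&64&62&50&34&19
\end{array}
\]
Then $\sum a_i^3=0.999884$ and $\Phi_3(y(15))e^{-15}\ge0.14$. So
\[
J(w)\ge0.995\cdot5.68+0.14>5.79>v_3=5.695\ldots
\]

For $n=4$ take $k=24$ and, for $i\le12$ and $i\ge13$ respectively,
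\[
\begin{array}{c|cccccccccccc}
1000a_i&549&531&523&518&513&508&504&499&494&488&481&472\\
1000\varphi_i\ge&250&258&258&257&254&253&255&263&279&303&337&381\\\hline
1000a_i&461&447&430&408&381&347&309&267&224&182&143&110\\
1000\varphi_i\ge&435&495&556&607&634&620&558&454&331&215&125&66
\end{array}
\]
Then $\sum a_i^4<0.99992$ and $\Phi_4(y(24))e^{-24}\ge0.046$. So
\[
J(w)\ge0.996\cdot8.444+0.046>8.45>v_4=8.427\ldots
\]
Thus $MT(n,0)>V(n,0)$ for $n=3,4$, and the proof of Theorem \ref{Threshold} is complete.

\end{document}
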